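\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\sla}[1]{\slashed{#1}}

\begin{document}
\title{Charming penguin contributions to charmless $B$ decays
from semileptonic form factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We compute the contribution of ground-state charmed meson pairs to
$B\to K\pi,\,\pi\pi,\,K\eta^{(\prime)}$ without a meson exchange model or a
cutoff. At leading order in $1/N_c$, $1/m_c$ and $\alpha_s$, the rescattering
amplitude is a hard $c\bar c$ annihilation times two semileptonic form factors.
The absorptive part is the integral of an explicit positive definite form in
these form factors. This fixes its sign and shows that it is of relative order
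$\alpha_s\Lambda^2/m_b^2$. For $B\to K\pi$ we find $0.35\times10^{-8}$ GeV, with
an estimated uncertainty of a factor of two. This is one seventh of the
effective lagrangian estimate and about half of the perturbative charm cut. The
induced CP asymmetries are about $+2\%$ for $K^\mp\pi^\pm$ and $-5\%$ for
$\pi^+\pi^-$. Both are opposite in sign to the measured ones.
\end{abstract}

\section{Introduction}

In Ref.~\cite{ILNPS}, which we call ${\cal I}$, Isola, Ladisa, Nardulli, Pham and
Santorelli estimated the charming penguin \cite{CNPR,Ciuchini} amplitude
$A_{ChP}$ generated by the chains
\be
B\to D^{(*)}\bar D_s^{(*)}\to K\pi,\ K\eta^{(\prime)}\ ,\qquad
B\to D^{(*)}\bar D^{(*)}\to\pi\pi\ . \label{chain}
\ee
Building on \cite{ILNPS1}, they obtained
$A_{ChP}(K^0\pi^+)=(2.06+2.36\,i)\times10^{-8}$ GeV, which would dominate the
decay. They used the heavy meson chiral lagrangian for pions of energy 2.6 GeV.
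This required a cutoff and two correcting form factors, each form factor being
uncertain by about 50\%.

Other calculations of (\ref{chain}) use Regge or one-meson exchange
\cite{Kamal,CCS,Suzuki}. Cheng, Chua and Soni \cite{CCS} fit a vertex cutoff to
the measured rates and find that rescattering reverses the sign of the
short-distance CP asymmetry in $\bar B^0\to K^-\pi^+$. The amplitude of
${\cal I}$ reinforces that asymmetry instead, so the models disagree even on the
sign. Fitted cutoffs remain in use in current work on charm rescattering, for
example in \cite{Duan}.

At the quark level much more is known. The charm loop \cite{BSS} is part of QCD
factorization \cite{BBNS}, where the leading penguin amplitude has been computed
to two loops \cite{BBHL}. Light-cone sum rules give small soft corrections
\cite{KMM}. The charm threshold was suspected of spoiling factorization
\cite{BPRS}, and Ref.~\cite{BBNS09} argued that it does not in the heavy quark
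limit. These methods sum over all charmed states. They do not determine the size
or sign of the chains (\ref{chain}), on which the case for a large long-distance
effect at the physical masses rests.

Here we derive that contribution from QCD, at leading order in $1/N_c$, $1/m_c$
and $\alpha_s$. The main result is Eq.~(\ref{main}), with the kernel
(\ref{kernel}). Its hadronic inputs are the $B\to D^{(*)}\bar D_s^{(*)}$ rates
and the $D\to\pi$ and $D_s\to K$ form factors. Nothing is fitted to charmless
decays.

The closest earlier method is the double handbag description of
$p\bar p\to\Lambda_c\bar\Lambda_c$ and $\pi^-p\to D^-\Lambda_c^+$ \cite{GKS,KKS}.
We take from it the idea of a hard $q\bar q\leftrightarrow c\bar c$ process
multiplying two soft transitions. In those papers the soft factors are modelled
by wave function overlaps. In our case large-$N_c$ factorization and heavy quark
spin symmetry reduce them, for $D$ and $D^*$ alike, to semileptonic form factors.
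To our knowledge, the application to (\ref{chain}), the closed formula and its
positivity are new.

\section{The method and its uncertainties}

We take $\bar B^0\to K^-\pi^+$ as the representative channel and write
$\langle f|{\cal H}_w|\bar B\rangle=-iA_f$. Since a sign is at stake, we fix the
phases of all pseudoscalar states by
\be
\langle0|\bar q_2\gamma^\mu\gamma_5q_1|P(p)\rangle=if_Pp^\mu\ ,\qquad f_P>0\ .
\label{phase}
\ee
For a heavy meson $H$ the Callan--Treiman relation then reads
$f_0(m_H^2)=+f_H/f_P$. The scalar form factors have no zero in the semileptonic
range, so $f_+(0)=f_0(0)$ is positive for $B\to\pi$, $D\to\pi$ and $D_s\to K$.
The dominant factorized terms are \cite{BBNS}
\be
A_{T+P}=-\frac{G_F}{\sqrt2}f_KF_0^{B\pi}m_B^2
\left[V_{ub}V_{us}^*\,a_1+V_{cb}V_{cs}^*\,(a_4+r_\chi a_6)\right].\label{fact}
\ee
As $a_4$ and $a_6$ are negative, the penguin term is positive, which is also the
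convention of ${\cal I}$.

We give the charmed mesons a common mass $m$ and neglect the light meson masses.
In the rest frame of the $B$, whose velocity is $v_B$, let
\be
v=w(1,\beta\vec n)\ ,\quad v'=w(1,-\beta\vec n)\ ,\quad
w=\frac{m_B}{2m}\ ,\quad\beta=\sqrt{1-1/w^2}
\ee
be the velocities of $H=D^{(*)}$ and $\bar H_s=\bar D_s^{(*)}$. The pion and kaon
momenta are $p_{1,2}=mw(1,\pm\hat p)$. With $z=\hat p\cdot\vec n$ and
$a=w(1-\beta z)$,
\be
v\cdot p_1=v'\!\cdot p_2=mwa\ ,\quad v\cdot p_2=v'\!\cdot p_1=mw(2w-a)\ ,\quad
v\cdot v'=2w^2-1\ .
\ee
The momentum transfer in both $H\to\pi$ and $\bar H_s\to K$ is $t=m^2(1-2wa)<0$.

The absorptive part of $A_{ChP}$ is the contribution of the states $H\bar H_s$ to
the unitarity sum. With $S=1+iT$,
\be
\im A_{ChP}=\frac{\beta}{32\pi}\int_{-1}^1dz\sum_{H,\bar H_s}
T(H\bar H_s\to\pi K)\,A(\bar B\to H\bar H_s)\ ,\label{unit}
\ee
where the sum includes polarizations. Both factors are real at the order
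considered.

\medskip
The first point is that the strong amplitude contains a hard process at every
scattering angle. The charm quarks must annihilate, and their total momentum is
$q=m_c(v+v')+{\cal O}(\Lambda)$. Hence
\be
q^2=4m_c^2w^2\geq4m_c^2\gg\Lambda^2\ .\label{q2}
\ee
At leading power the gluon propagator in $c\bar c\to q'\bar q'$ does not depend
on the residual momenta, and $T$ is the matrix element of the local operator
\be
{\cal L}=\frac{4\pi\alpha_s(q^2)}{q^2}\sum_{q'=u,d,s}
(\bar q'\gamma^\nu T^Aq')(\bar c\gamma_\nu T^Ac)\ .\label{L}
\ee
Annihilation into two gluons does not supply the valence quark that each final
meson needs. The extra pair costs a further $\alpha_s$ if it is hard, and powers
of $\Lambda/m_c$ if it is soft, so we omit this process. As in \cite{BBNS},
heavy-to-light form factors are counted as ${\cal O}(\alpha_s^0)$.

We now rearrange the colour indices,
\be
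T^A_{ij}T^A_{kl}=\frac{C_F}{N_c}\,\delta_{il}\delta_{kj}
-\frac1{N_c}\,T^A_{il}T^A_{kj}\ .
\ee
The first term is a product of the colour singlets $\bar q'c$ and $\bar cq'$. Its
matrix element factorizes at large $N_c$ \cite{BGR}, and the second term is
subleading. Define Dirac matrices $Y$ and $Y'$ by
$\langle\pi|\bar q'\Gamma c|H\rangle=\tr[\Gamma Y]$ and
$\langle K|\bar c\,\Gamma q'|\bar H_s\rangle=\tr[\Gamma Y']$. Including the sign
from the exchange of two fermion fields, we obtain
\be
T=-\kappa\,\tr[\gamma^\nu Y'\gamma_\nu Y]\ ,\qquad
\kappa=\frac{4\pi\alpha_s}{q^2}\,\frac{C_F}{N_c}\ .\label{T}
\ee

The second point is that spin symmetry determines $Y$ and $Y'$ from the vector
form factors of the pseudoscalar mesons \cite{IW,Neubert}. Represent $D$ and
$D^*$ by $M=\frac12(1+\sla v)(-\gamma_5)$ and
$M=\frac12(1+\sla v)\sla\epsilon$. The most general form of $Y$ is
$M(\phi\,\sla p-m\psi)\gamma_5$. It gives
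$\langle\pi|\bar q'\gamma^\mu c|D\rangle=2(\phi\,p^\mu+m\psi\,v^\mu)$, so that
\be
\phi=\tfrac12(f_+-f_-)\ ,\qquad\psi=\tfrac12(f_++f_-)\ .
\ee
The matrix $Y'$ follows by charge conjugation, which reverses the order of the
Dirac matrices and sends $\gamma^\mu\to-\gamma^\mu$. With the index 1 for
$D\to\pi$ and 2 for $D_s\to K$,
\be
\begin{aligned}
Y_D&=\tfrac12(1+\sla v)(\phi_1\sla p_1+m\psi_1)\ ,\\
Y_{D^*}&=\tfrac12(1+\sla v)\,\sla\epsilon\,(\phi_1\sla p_1-m\psi_1)\gamma_5\ ,\\
Y'_{D_s}&=-\tfrac12(\phi_2\sla p_2-m\psi_2)(1-\sla v')\ ,\\
Y'_{D_s^*}&=\tfrac12\gamma_5(\phi_2\sla p_2+m\psi_2)\,\sla\epsilon'(1-\sla v')\ .
\end{aligned}
\ee
Contracting the index $\nu$ in (\ref{T}) gives
\begin{align}
T_{DD_s}&=-2\kappa\big[(\phi_1p_1+m\psi_1v)\cdot(\phi_2p_2+m\psi_2v')\nonumber\\
&\hspace{1.7cm}+2(m\psi_1+\phi_1\,v\cdot p_1)(m\psi_2+\phi_2\,v'\!\cdot p_2)\big],
\label{TPP}\\
T_{D^*D_s^*}&=4\kappa\,\phi_1\phi_2\,(\epsilon\cdot p_1)(\epsilon'\!\cdot p_2)
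\nonumber\\
&\quad+\frac\kappa2\,\tr\big[(\phi_2\,\sla v'\sla\epsilon'\sla p_2-m\psi_2\sla\epsilon')
(\phi_1\,\sla v\sla\epsilon\sla p_1-m\psi_1\sla\epsilon)\big].\label{TVV}
\end{align}

The weak amplitudes also factorize at large $N_c$. With the same matrices $M$,
\be
\langle H|\bar c\,\Gamma b|\bar B\rangle=-\xi(w)\sqrt{mm_B}\;\tr[\bar M\Gamma M_B]\ ,
\ee
where $\xi>0$ is the Isgur--Wise function. The current
$\bar s\gamma^\mu(1-\gamma_5)c$ creates $\bar D_s$ and $\bar D_s^*$ with amplitudes
$if_{D_s}mv'^\mu$ and $if_{D_s}m\epsilon'^\mu$. We use real polarization vectors.
Therefore
\be
A_{DD_s}=-{\cal N}h\ ,\qquad
A_{D^*D_s^*}={\cal N}\left[(w+1)\,\epsilon\cdot\epsilon'
-(\epsilon\cdot v_B)(\epsilon'\!\cdot v)\right]+\dots\ ,\label{weak}
\ee
with
\be
h=(w+1)(2w-1)\ ,\qquad
{\cal N}=\frac{G_F}{\sqrt2}V_{cb}V_{cs}^*\,a_1f_{D_s}\,\xi(w)\,m\sqrt{mm_B}>0\ .
\ee
The dots denote the $P$ wave. Like the $D\bar D_s^*$ and $D^*\bar D_s$ states, it
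has $J^P=0^-$ and cannot scatter into $K\pi$.

Three terms remain in (\ref{unit}):
\begin{itemize}
\item $P$: the $D\bar D_s$ state;
\item $L$: the $D^*\bar D_s^*$ state with $\epsilon=w(\beta,\vec n)$ and
$\epsilon'=w(-\beta,\vec n)$;
\item $\perp$: the $D^*\bar D_s^*$ states with $\epsilon=\epsilon'$ transverse,
summed over the two directions.
\end{itemize}
By (\ref{weak}), their weak amplitudes are $-{\cal N}h$, $-{\cal N}h$ and
$-{\cal N}(w+1)$.

To evaluate (\ref{TVV}), split each momentum into its part $p_\parallel$ in the
plane of $v,v'$ and its transverse part. For $L$ the matrices
$\sla v\sla\epsilon$ and $\sla v'\sla\epsilon'$ are equal. They square to one,
anticommute with $\sla p_\parallel$ and commute with the transverse part. For
$\perp$ one uses $\sum_\epsilon\sla\epsilon\sla p\sla\epsilon=2\sla p_\parallel$.
Writing $T=-2\kappa m^2\tau$ and $\chi=\phi_1\psi_2+\psi_1\phi_2$, we find
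\be
\begin{aligned}
\tau_P&=2w^2(1+a^2)\,\phi_1\phi_2+w(2w+a)\,\chi+(2w^2+1)\,\psi_1\psi_2\ ,\\
\tau_L&=2w^2\big[w^2(\beta-z)^2+z^2\big]\phi_1\phi_2+w(2w-a)\,\chi
+(2w^2-1)\,\psi_1\psi_2\ ,\\
\tau_\perp&=4w^2(1-z^2)\,\phi_1\phi_2+2wa\,\chi+2\,\psi_1\psi_2\ .
\end{aligned}\label{tau}
\ee

Define $K$ by $4w^2K=h(\tau_P+\tau_L)+(w+1)\tau_\perp$. The identities
$w^2(\beta-z)^2=a^2-1+z^2$ and $(w^2-1)z^2=(w-a)^2$ give
\be
\begin{aligned}
K&=K_{\phi\phi}\,\phi_1\phi_2+K_{\phi\psi}\,(\phi_1\psi_2+\psi_1\phi_2)
+K_{\psi\psi}\,\psi_1\psi_2\ ,\\
K_{\phi\phi}&=(h+2)(1+a^2)-4wa\ ,\\
K_{\phi\psi}&=h+\frac{(w+1)a}{2w}\ ,\qquad K_{\psi\psi}=h+\frac{w+1}{2w^2}\ .
\end{aligned}\label{kernel}
\ee
Substitution in (\ref{unit}) yields our main result,
\be
\boxed{\ \im A_{ChP}=\frac{C_F\,\alpha_s(q^2)}{2N_c}\,\frac{m_B^2}{q^2}\,
{\cal N}\,J(w)\ ,\qquad
J(w)=\frac1{2w}\int_{w(1-\beta)}^{w(1+\beta)}\!da\;K\ }\label{main}
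\ee
with the form factors taken at $t=m^2(1-2wa)$.

\medskip
Two consequences need no numerical input. The first is the sign:
\emph{Eq.~(\ref{main}) is positive if either (i) $|f_-|\leq f_+$ for both
transitions, or (ii) the two transitions have equal form factors, whatever their
dependence on $t$.} In case (i), $\phi_i,\psi_i\geq0$. Since $0<a<2w$, every term
in (\ref{tau}) is then non-negative, and there is no cancellation between
channels or angles. In case (ii), $K$ is a quadratic form with $K_{\psi\psi}>0$
and
\begin{align}
K_{\phi\phi}K_{\psi\psi}-K_{\phi\psi}^2=\frac{w+1}{4w^2}\Big[&
(16w^3-4w^2+2w+2)(1-wa)^2\nonumber\\
&+(4w^4+2w^3-2w^2+w+1)\,a^2\Big].
\end{align}
Both polynomials are positive for $w\geq1$, so $K$ is positive definite. Condition
(ii) follows from isospin for $\pi\pi$ and from $SU(3)$ for $K\pi$. In these
limits the sign does not depend on how the form factors are continued to $t<0$.

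The second consequence is the scaling with the heavy masses, whose power was left
open in ${\cal I}$. Let $m_b\to\infty$ at fixed $m_c/m_b$. Because
$v\cdot p_1>m/2$, the form factors are at large recoil for all angles and scale as
$(\Lambda/m_b)^{3/2}$ \cite{Charles}. Thus $J\sim(\Lambda/m_b)^3$ and
${\cal N}\sim G_F(m_b\Lambda)^{3/2}$, while
$A_{T+P}\sim G_Fm_b^{1/2}\Lambda^{5/2}$. Up to logarithms,
\be
\frac{\im A_{ChP}}{A_{T+P}}\sim\alpha_s\,\frac{\Lambda^2}{m_b^2}\ .\label{scal}
\ee

As a check of the sign and normalization of (\ref{L}), replace the mesons in the
unitarity sum by free quarks $c(k)$ and $\bar c(k')$, with $k+k'=q$. Put
$\Gamma^\mu=\gamma^\mu(1-\gamma_5)$. The angular average, with terms in $q_\nu$
dropped, is
\be
\big\langle\Gamma_\mu(m_c-\sla k')\gamma_\nu(m_c+\sla k)\Gamma^\mu\big\rangle
=-\tfrac43(q^2+2m_c^2)\,\Gamma_\nu\ .
\ee
Setting $q^2=xm_b^2$ and $s_c=m_c^2/m_b^2$, one obtains
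\be
\im a_{4,6}=-C_1\frac{C_F\alpha_s}{4\pi N_c}\,g_{4,6}\ ,\quad
g_{4,6}=\frac{2\pi}3\int_{4s_c}^1\!dx\,\Phi_{4,6}(x)
\sqrt{1-\frac{4s_c}x}\Big(1+\frac{2s_c}x\Big).\label{parton}
\ee
Here $\Phi_4=6x(1-x)$ and $\Phi_6=1$ are the asymptotic kaon distribution
amplitudes. This is the known perturbative charm cut \cite{BBNS}. By
(\ref{fact}), it contributes with the same sign as (\ref{main}). By duality it
represents the sum over all charmed states, so (\ref{main}) is a part of it and
should not be added to a QCD factorization amplitude.

\medskip
The real part belonging to a subset of states is a matter of definition. We use
the dispersive one. Let the weak vertex inject energy into a $B$ at rest, so that
the final state has mass $\sqrt s=2mw$. The derivation above is unchanged, except
that $m_B^2/q^2$ becomes $s/q^2=m^2/m_c^2$. We set
\be
\re A_{ChP}=\frac1\pi\,{\rm P}\!\!\int_{4m^2}^\infty\!ds\,
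\frac{\im A_{ChP}(s)}{s-m_B^2}\ ,\qquad\im A_{ChP}(s)\propto\xi(w)J(w)\ .
\label{disp}
\ee
If the form factors fall at least as $1/|t|$, then $J$ is bounded. Bjorken's bound
$\xi^2\leq2/(1+w)$ \cite{Neubert} then makes the integral converge without a
cutoff. Terms that lack this cut, such as those of the local penguin operators,
are not assigned to $A_{ChP}$.

We stress that (\ref{main}) is a leading-order result based on the usual power
counting. We have not proved factorization to all orders. The relative
corrections are of order $1/N_c$, $\alpha_s$ (including hard spectator scattering)
and $\Lambda/m_c$, and we have not computed them. The $1/N_c$ terms include
Zweig-suppressed processes in the $\pi\pi$ and $K\eta^{(\prime)}$ channels. The
$\Lambda/m_c$ terms include the shift of $q^2$ by the spectator momenta. We
estimate this shift by varying $q^2$ over its whole kinematic range,
$4m_c^2\leq q^2\leq m_B^2$.

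\section{Results}

We take $m=2.01$ GeV, which lies between the spin-averaged $D$ and $D_s$ masses
and coincides with the $D^*$ pole. Then $w=1.313$ and $\beta=0.648$. Experimental
inputs are from \cite{PDG} unless stated otherwise.

We fix ${\cal N}$ from the measured double-charm rates. In units of ${\cal N}^2$,
the squared factorized amplitudes are $h^2$ for $D\bar D_s$,
$(w^2-1)(2w+1)^2$ for each of $D\bar D_s^*$ and $D^*\bar D_s$, and
$h^2+4w(w+1)$ for $D^*\bar D_s^*$. These are in the proportions $24:16:16:44$,
close to the measured $21:18:20:41$. Their sum gives
\be
\sum\Gamma(B\to D^{(*)}\bar D_s^{(*)})
=\frac{\beta\,{\cal N}^2}{2\pi m_B}\,w(w+1)(2w^2-1)\ .
\ee
The summed $B^+$ branching ratio $(4.2\pm0.4)\%$ and $\tau_{B^+}=1.638$ ps yield
${\cal N}=(3.4\pm0.2)\times10^{-7}$ GeV.

Lattice QCD finds nearly equal $D\to\pi$ and $D_s\to K$ form factors, with
$f_+(0)=0.63$ for both \cite{MILC}. We continue them to $t<0$ with the form of
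\cite{BK},
\be
f_+=\frac{f_+(0)}{y\,u}\ ,\qquad y=1-\frac t{m^2}=2wa\ ,\qquad
u=\bar\alpha+\alpha y\ ,\qquad\bar\alpha=1-\alpha\ ,
\ee
and the measured slope $\alpha=0.28$ \cite{BES}. We write $\psi=rf_+$ and take
$r=1/4$, midway between the large recoil limit $r=0$ and the case $f_-=0$. The
kernel is then $K=f_+^2\,(4.929-0.999\,y+0.470\,y^2)$.

The integrals $I_n=\int dy\,y^{n-2}u^{-2}$ between $y_\pm=2w^2(1\pm\beta)$ are
elementary. With $\ell=\ln[y_+u_-/(y_-u_+)]$,
\be
I_2=\frac1\alpha\Big(\frac1{u_-}-\frac1{u_+}\Big),\quad
I_1=\frac{\ell}{\bar\alpha^2}-\frac{\alpha I_2}{\bar\alpha}\ ,\quad
I_0=\frac{\beta+\alpha^2I_2}{\bar\alpha^2}-\frac{2\alpha\ell}{\bar\alpha^3}\ .
\ee
Numerically $(I_0,I_1,I_2)=(0.380,\,0.765,\,1.825)$, and
$J=\int dy\,K/(4w^2)=0.113$. For a pole mass $m_c=1.5$ GeV one has
$q^2=15.5$ GeV$^2$ and $\alpha_s=0.23$, so that
\be
\im A_{ChP}(K^-\pi^+)=\left(0.35\,^{+0.31}_{-0.17}\pm0.08\right)\times10^{-8}\
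{\rm GeV}\ .\label{num}
\ee
The $D\bar D_s$ state supplies 55\% of this value.

The first error in (\ref{num}) comes from $q^2=4m_c^2$ and $q^2=m_B^2$, with
$\alpha_s=0.25$ and $0.21$. The second combines in quadrature the variations
$0.2\leq\alpha\leq0.4$ (16\%), $0\leq r\leq1/2$ (10\%), $\pm0.03$ in $f_+(0)$
(10\%), and the error on ${\cal N}$ (5\%).

Radiative corrections may be as large as the first error. For example, the second
term of (\ref{TPP}) is a product of scalar currents and makes up 43\% of its
channel. Normalizing these currents with the running mass
$\bar m_c(4\ {\rm GeV})\simeq0.93$ GeV instead of the pole mass would raise that
channel by 70\%. We therefore regard (\ref{num}) as accurate to about a factor of
two. None of these variations affects the sign.

For comparison, $m_c/m_b=1.5/4.8$ in (\ref{parton}) gives $g_4=1.02$ and
$g_6=1.00$. With $C_1=1.08$, $\alpha_s=0.22$, $r_\chi=1.4$, $F_0^{B\pi}=0.25$,
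$f_K=156$ MeV and $|V_{cb}V_{cs}|=0.040$, the full perturbative cut is
$0.7\times10^{-8}$ GeV. The ground states thus provide about half of it and show
no sign of a violation of duality. The absorptive part in ${\cal I}$ is three
times the full cut.

For the real part we use $\xi=[2/(1+w)]^{2.2}$ and a fixed coupling. The formulae
above give
\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
$w$&1.05&1.1&1.313&1.6&2&3\\ \hline
$J$&0.063&0.082&0.113&0.123&0.125&0.124\\
$w^2\xi J/\beta$&0.215&0.215&0.218&0.226&0.237&0.257\\ \hline
\end{tabular}
\end{center}
The last row is nearly constant, so we approximate $\im A_{ChP}(s)$ by a multiple
of $\beta(s)/s$. Equation (\ref{disp}) then gives the estimate
\be
\frac{\re A_{ChP}}{\im A_{ChP}}\simeq\frac1{\pi\beta}
\Big(2-\beta\ln\frac{1+\beta}{1-\beta}\Big)\simeq0.5\ .
\ee

The other channels follow from the flavour sum in (\ref{L}). For $\pi^+\pi^-$ and
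$\pi^0\pi^0$ the amplitude is multiplied by
$-|V_{cd}/V_{cs}|\,f_D/f_{D_s}=-0.196$. In the nonet limit the factors for $K\eta$
and $K\eta'$ are $\cos\varphi/\sqrt2-\sin\varphi$ and
$\sin\varphi/\sqrt2+\cos\varphi$, with $\varphi=39.3^\circ$ \cite{FKS}. The first
of these nearly vanishes, so its sign is sensitive to $SU(3)$ breaking. Table 1
collects the results.

\begin{table}[ht]
\caption{\small Central values of $A_{ChP}$ in units of $10^{-8}$ GeV. Our values
share the uncertainty of Eq.~(\ref{num}). Our real parts are defined by
Eq.~(\ref{disp}), those of ${\cal I}$ by a cutoff.}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Final state&This work&${\cal I}$\\ \hline
$K^0\pi^+,\ K^+\pi^-$&$+0.17+0.35\,i$&$+2.06+2.36\,i$\\
$K^+\pi^0$&$+0.12+0.25\,i$&$+1.45+1.67\,i$\\
$K^0\pi^0$&$-0.12-0.25\,i$&$-1.45-1.67\,i$\\
$\pi^+\pi^0$&$0$&$0$\\
$\pi^+\pi^-,\ \pi^0\pi^0$&$-0.034-0.069\,i$&$-0.576-0.648\,i$\\
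$K\eta$&$-0.015-0.030\,i$&$+0.083+0.090\,i$\\
$K\eta'$&$+0.21+0.43\,i$&$+2.53+2.83\,i$\\ \hline
\end{tabular}
\end{center}
\end{table}

The measured $BR(B^+\to K^0\pi^+)\simeq24\times10^{-6}$ corresponds to
$|A|=5.1\times10^{-8}$ GeV. Our $|A_{ChP}|$ is 8\% of this, against 62\% in
${\cal I}$. Added to the factorized amplitude of ${\cal I}$, it would raise the
branching ratio from $2.7\times10^{-6}$ to only $3.4\times10^{-6}$, instead of
$18\times10^{-6}$. It is also far too small to explain the $K\eta'$ rate.

Finally we consider the direct asymmetries
${\cal A}=(\Gamma_{\bar B}-\Gamma_B)/(\Gamma_{\bar B}+\Gamma_B)$. By (\ref{fact}),
the $\bar B$ and $B$ amplitudes are $A_P-A_Te^{\mp i\gamma}$, where $A_T$ is real
and positive at leading order. Their squared moduli differ by
$4A_T\sin\gamma\,\im A_P$, which is linear in $A_P$. The chains (\ref{chain})
therefore contribute
\be
\delta{\cal A}=\frac{2A_T\sin\gamma\;\im A_{ChP}}{16\pi m_B\,BR/\tau_B}\ .
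\ee
For $K^\mp\pi^\pm$ and $\pi^+\pi^-$, the values $a_1=1$ and
$|V_{ub}|=3.7\times10^{-3}$ give $A_T=0.74\times10^{-8}$ and
$2.7\times10^{-8}$ GeV. We use the measured branching ratios $20\times10^{-6}$ and
$5.4\times10^{-6}$, $\tau_{B^0}=1.517$ ps and $\gamma=66^\circ$. The results are in
Table 2. Their signs follow from the positivity of $K$, and both are opposite to
the data.

\begin{table}[ht]
\caption{\small Direct CP asymmetries. Our errors show the variation of $q^2$. The
$K\pi$ entry for ${\cal I}$ is computed from Table 1 of that paper.}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Final state&$\delta{\cal A}$ (this work)&${\cal I}$&Experiment\\ \hline
$K^\mp\pi^\pm$&$+0.021\,^{+0.018}_{-0.010}$&$+0.17$&$-0.083\pm0.003$\\
$\pi^+\pi^-$&$-0.055\,^{+0.027}_{-0.048}$&$-0.24\pm0.24$&$+0.31\pm0.03$\\ \hline
\end{tabular}
\end{center}
\end{table}

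To produce the measured $K\pi$ asymmetry by itself, the charming penguin would
need $\im A_{ChP}\simeq-1.4\times10^{-8}$ GeV. Our calculation confirms the sign
found in ${\cal I}$. It does not support a reversal of the asymmetry by these
states, as proposed in \cite{CCS}.

\section{Conclusions}

We have expressed the absorptive part of the ground-state charming penguin in
closed form, in terms of double-charm rates and semileptonic form factors. The
formula holds at leading order in $1/N_c$, $1/m_c$ and $\alpha_s$ and contains no
cutoff or off-shell hadronic coupling. It has the sign of the perturbative charm
cut and is of relative order $\alpha_s\Lambda^2/m_b^2$. At the physical masses it
amounts to about half of that cut.

The magnitude is uncertain by about a factor of two, and excited and multibody
charmed states are not included. The sign is more secure, because all channels add
at all angles. To this accuracy, rescattering through $D^{(*)}\bar D_{(s)}^{(*)}$
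is too small to account for the $B\to K\pi$ and $K\eta'$ rates, and it moves the
$K^\mp\pi^\pm$ and $\pi^+\pi^-$ asymmetries away from their measured values.

\end{document}
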